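\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\title[Hardness beyond the dominated case]{Fast approximation of Lyapunov exponents: Hardness beyond the dominated case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\inn}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
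\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\ioEXP}{\mathsf{io}\text{-}\mathsf{EXP}}
\newcommand{\Lyap}{\mathrm{Lyap}}

\begin{document}

\begin{abstract}
We show that the known fast algorithms for the maximal Lyapunov exponent of a dominated cocycle have no analogue for general products of invertible matrices, unless counting problems believed to be intractable are easy. We construct one fixed pair of invertible integer matrices whose exponent, for fair coin tossing, cannot be computed to $n$ digits in polynomial time unless $\NEXP\subseteq\ioEXP$. We prove that all exponents of rational random matrix products are computable in subexponential time if and only if all unary counting problems are. Under an exponential time hypothesis for unary counting, some fixed pair requires time $\varepsilon^{-c}$ for accuracy $\varepsilon$. When the matrices and a Markov measure form the input we obtain a dichotomy: the problem is solvable in polynomial time near every finite dominated set of matrices, and is $\SP$-hard near every other finite set.
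\end{abstract}

\maketitle

\section{Introduction}

Kingman \cite{Kingman} put the calculation of the Lyapunov exponent at the head of his list of open problems in subadditive ergodic theory. Closed formulas are known only in special examples, so the problem has come to be understood as a search for rapidly convergent algorithms. Pollicott \cite{Pollicott} found one for IID products of positive matrices. It was made effective in \cite{JM}, carried over to Markov measures in \cite{WS}, and extended by Piraino \cite{Piraino} to dominated cocycles over Gibbs states which need not be locally constant. Another rapid method, based on polynomial interpolation, appears in \cite{BS}. All of these rely on domination. The goal of this paper is to decide whether a fast algorithm can exist without it. We show that it cannot, subject to hypotheses from complexity theory, even if the algorithm is designed for one fixed pair of matrices.

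We need some notation to state the results. If $(A_{x_j})_{j\geq1}$ are invertible matrices selected by a stationary process with finitely many states, the maximal Lyapunov exponent is
\[ \gamma_1=\lim_{n\to\infty}\frac1n\E\log\norm{A_{x_n}\cdots A_{x_1}}. \]
We write $\gamma_1(A_0,A_1)$ when the $x_j$ are independent tosses of a fair coin. A real number is \emph{computable in time $T(n)$} if some algorithm, given $n$, returns in time $O(T(n))$ a rational number within $2^{-n}$ of it. We refer to such an approximation as $n$ \emph{digits} of the number. \emph{Subexponential time} means time $2^{n^\delta}$ for every $\delta>0$. We say that a number admits \emph{fast approximation} if it is computable in time $2^{\delta n}$ for every $\delta>0$, that is, to accuracy $\varepsilon$ in time $\varepsilon^{-\delta}$. The algorithms may depend on $\delta$.

Summing over words computes any IID exponent with rational data in time $2^{O(n)}$ (see Proposition \ref{prop:upper}). For $n$ digits Pollicott's algorithm in dimension $d$ uses only $\exp(O(n^{1-1/d}))$ periodic points, and Piraino's uses $\exp(O(n/\log n))$. In general, any scheme whose $p$th approximation costs $e^{O(p)}$ operations and has superexponentially small error gives fast approximation.

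A \emph{counting function} $f(n)$ is the number of accepting runs of a nondeterministic multitape Turing machine on the input $1^n$. It belongs to Valiant's class $\SP_1$ \cite{Valiant2} if the machine runs in polynomial time, and it is a \emph{linear time counting function} if the machine runs in time $O(n)$. We will also use simple deterministic machines called \emph{clocks} (Definition \ref{def:clock}). A clock specifies a lacunary sequence of integers, its \emph{ticks}, and $m^-$ denotes the tick before $m$. On a first reading one may think of a sequence with $m\geq 2^{m^-}$. Our main technical result, which is unconditional, says that a Lyapunov exponent can store the values of a counting function.

\begin{theorem}\label{thm:encode}
Let $f$ be a linear time counting function. There is a power of two $c$ with the following property. For every clock there is a pair $A_0,A_1$ of integer matrices with nonzero determinant such that, for every large tick $m$, the value $f(\floor{m/c})$ can be computed from $O(m)$ digits of $\gamma_1(A_0,A_1)$ in time $m^{O(1)}2^{cm^-}$.
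\end{theorem}

Recall that $\NEXP$ is nondeterministic exponential time. A language is in $\ioEXP$ if some deterministic exponential time algorithm decides it correctly on all inputs of infinitely many lengths. The statement $\NEXP\not\subseteq\ioEXP$ is a strong form of the conjecture that nondeterminism adds power to exponential time. The following is the main result of the paper.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item There is a pair $A_0,A_1$ of integer matrices with nonzero determinant such that $\gamma_1(A_0,A_1)$ is not computable in polynomial time, unless $\NEXP\subseteq\ioEXP$.
\item The following statements are equivalent.
\begin{enumerate}
\item The exponent of every IID product of finitely many invertible rational matrices with rational probabilities is computable in subexponential time.
\item Every function in $\SP_1$ is computable in subexponential time.
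\end{enumerate}
\item Suppose that there are $\delta>0$ and a linear time counting function $f$ such that $f(n)$, for $n$ a power of two, cannot be computed in time $O(2^{\delta n})$. Then there is a pair $A_0,A_1$ of integer matrices with nonzero determinant such that $\gamma_1(A_0,A_1)$ does not admit fast approximation.
\end{enumerate}
\end{theorem}

\begin{remark}
Some hypothesis is unavoidable. By Proposition \ref{prop:upper}, if $\SP_1$ is computable in polynomial time then so is every exponent in (2a). The hypothesis in (3) says that for at least one machine there is no essential improvement on exhaustive search. It is a unary counting analogue of the exponential time hypothesis \cite{IP}, and we do not claim that it follows from the usual one.

Proposition \ref{prop:upper} also shows that the pairs in Theorem \ref{thm:main} can be made strongly irreducible and contracting if real algebraic entries are allowed. Thus a spectral gap on H\"older functions does not help.

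Algebraic numbers are computable in polynomial time, and this property is preserved by arithmetic operations, exponentials, logarithms and evaluation of holonomic functions with algebraic data at regular points \cite{Ko,vdH}. Under the hypothesis of (1), the exponent there has no closed formula in these terms.
\end{remark}

Our pairs have large dimension. We do not know whether a fixed pair of $2\times2$ rational matrices can be hard, nor whether $\ioEXP$ can be replaced by $\mathsf{EXP}$ in (1). If the system is part of the input, however, we can locate the boundary of efficient computation in every dimension. For $U\subseteq GL_d(\R)$ let $\Lyap(U)$ be the following problem. The input is an irreducible finite Markov chain with rational transition probabilities, a rational matrix in $U$ for each state, and an integer $n$ in unary. The output is $n$ digits of $\gamma_1$.

\begin{theorem}\label{thm:dichotomy}
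Let $d\geq2$ and let $\mathsf A\subset GL_d(\R)$ be finite and nonempty. If $\mathsf A$ is dominated, then $\Lyap(U)$ is solvable in polynomial time for some neighborhood $U$ of $\mathsf A$. Otherwise $\Lyap(U)$ is $\SP$-hard for every neighborhood $U$ of $\mathsf A$.
\end{theorem}

The first half of this theorem is a routine use of polynomial approximation in the spirit of \cite{BS}. It is included to show that the second half is sharp.

The closest earlier lower bounds are those of Tsitsiklis and Blondel \cite{TB}, who proved that approximating the exponent of a pair of integer matrices is undecidable. In their work the matrices are the input, and the difficulty lies in deciding whether some product of singular matrices vanishes. This says nothing about invertible matrices, or about any one exponent. Hardness results in which the precision is the only input are known for integrals of polynomial time computable functions, where $\SP_1$ also appears \cite{Ko}, and for ground state energy densities \cite{AI,WC}. We take the formulation of the problem from these works. Our encodings of computations by matrices are adaptations of those in \cite{Paterson} and \cite{Kambites}; see also \cite{GP}. The new step is to recover the result of the computation from a single Lyapunov exponent.

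Let us describe that step. A computation is encoded by the zeros of an integer matrix coefficient $Q(w)=\xi M_wv$, where $w$ is a word. If the rank one matrix $v\xi$ were available, the exponent would be a weighted sum of the numbers $\log\abs{Q(w)}$. Invertible matrices can only imitate $v\xi$. The summands are then not explicit, and the contribution of the zeros is buried under that of the other words. We therefore add to $Q(w)$ a uniformly distributed integer $k$. This hides the zeros, and the exponent of the resulting system can be computed in polynomial time. Next we introduce an exponentially small shift which acts only when $k=0$. Its effect on the exponent is much larger when $Q(w)=0$ than otherwise, and every zero of a given length has nearly the same effect. The small effects of shorter words still contaminate all later digits. The clock is used to make these effects computable, so that they can be subtracted.

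The paper is organized as follows. Section \ref{sec:prelim} contains the results we quote and the encoding of computations. In Section \ref{sec:operators} we construct the cocycle and its transfer operators, and in Section \ref{sec:perturb} we derive a formula for the number of zeros of $Q$. Section \ref{sec:approx} shows how to compute the auxiliary terms in that formula. Theorems \ref{thm:encode} and \ref{thm:main} are proved in Section \ref{sec:proofs}. Section \ref{sec:example} gives a $2\times2$ example and deduces the hardness in Theorem \ref{thm:dichotomy}. Proofs of a more standard nature are collected in the appendix (Section \ref{sec:appendix}).

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Vectors carry the supremum norm, and matrices and row vectors carry the associated operator norm. Given matrices $M_a$ indexed by letters and a word $w=a_1\cdots a_m$, we put $M_w=M_{a_m}\cdots M_{a_1}$ and $\abs w=m$. A set of words is \emph{regular} if a deterministic finite automaton accepts it.
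\end{notation}

\begin{definition}
A compact set $\mathsf A\subset GL_d(\R)$ is \emph{dominated} if there are $C,\theta>0$ such that the first two singular values of every product $A$ of $n$ elements of $\mathsf A$ satisfy $\sigma_2(A)\leq Ce^{-\theta n}\sigma_1(A)$.
\end{definition}

Domination is equivalent to the existence of a strictly invariant multicone \cite{BG}. Hence a dominated set has a compact dominated neighborhood. The next two results are needed only for Theorem \ref{thm:dichotomy}.

\begin{theorem}[Morris \cite{Morris}, see also \cite{Piraino}]\label{thm:morris}
Let $\mathsf A$ be compact and dominated. There are a real vector $u$, a nonempty bounded relatively open subset $\Omega$ of $\set{z\in\C^d:\inn{z,u}=1}$, a compact set $\Omega_0\subset\Omega$ and $C,\theta>0$ with the following property. For every product $A$ of $n\geq1$ elements of $\mathsf A$ we have
\[ C^{-1}\norm A\leq\abs{\inn{Az,u}}\leq C\norm A\qquad(z\in\Omega), \]
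and $\ol Az=Az/\inn{Az,u}$ maps $\Omega$ onto a subset of $\Omega_0$ of diameter at most $Ce^{-\theta n}$.
\end{theorem}

Here $u$ can be any unit vector which is strictly positive on the multicone, so we may take it to be rational.

\begin{theorem}[Kassel--Potrie {\cite[Theorem 1.1 and the remarks following it]{KP}}]\label{thm:KP}
Let $\mathsf A\subset GL_d(\R)$ be finite. Suppose there is $\theta>0$ such that the two eigenvalues of largest modulus of every product of $n$ elements of $\mathsf A$ satisfy $\abs{\lambda_1}\geq e^{\theta n}\abs{\lambda_2}$. Then $\mathsf A$ is dominated.
\end{theorem}

We now turn to machines. Lemmas \ref{lem:clocks}, \ref{lem:group} and \ref{lem:pair} below are proved in the appendix.

\begin{definition}\label{def:clock}
A \emph{clock} is a deterministic machine with finitely many states, one of them marked, and a queue of symbols from an alphabet $\set{0,1,\ldots,\ell}$. Initially the queue holds a single $0$. In each step the machine removes the front symbol. Then, according to its state and that symbol, it changes state and appends a word of length at most two. The times $m\geq1$ at which it is in the marked state are its \emph{ticks}. We require that
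\begin{enumerate}
\item the queue is nonempty after every step, and contains only zeros at every tick;
\item there are infinitely many ticks, and $m\geq2m^-$ for all large ticks $m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:clocks}
Let $D\geq3$ and $\varrho\geq0$ be integers. There are clocks of each of the following kinds.
\begin{enumerate}
\item All large ticks satisfy $m\geq2^{m^-}$.
\item For all large $j$, the $j$th tick $m$ satisfies $D^{2j+\varrho}\leq\log_2m\leq7D^{2j+\varrho}$.
\item The ticks are the numbers $2^p+p-1$ with $p\geq1$ and $p\equiv\varrho\pmod D$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:group}
Let $f$ be a linear time counting function. There are a power of two $c$, an alphabet $\Sigma_2$ with $\abs{\Sigma_2}\leq2^c$, a regular set $\cR_2$ of words over $\Sigma_2$, and matrices $Y_a\in SL_l(\Z)$ for $a\in\Sigma_2$, such that for all $m\geq c$
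\[ \#\set{w\in\cR_2:\abs w=m,\ Y_w=I}=f(\floor{m/c}). \]
\end{lemma}

\begin{lemma}\label{lem:pair}
Take a finite strongly connected directed graph, with loops and multiple edges allowed, in which two edges leave each vertex. Label the edges by invertible matrices over $\Q(i)$, and let $\gamma$ be the exponent of the product of the labels along the simple random walk. Then there are a pair $A_0,A_1$ of integer matrices with nonzero determinant and a positive integer $L$ such that $\gamma_1(A_0,A_1)=\gamma+\log L$.
\end{lemma}

The next proposition combines a counting function and a clock in one matrix coefficient. Its second part says that away from the ticks the size of this coefficient is easy to predict.

\begin{proposition}\label{prop:Q}
Fix a linear time counting function $f$ and a clock, and let $c$ be as in Lemma \ref{lem:group}. There are an alphabet $\Sigma$ whose size is a power of two, a regular set $\cR$ of nonempty words, integer $r\times r$ matrices $M_a$ $(a\in\Sigma)$ with nonzero determinant, an integer row $\xi$ and an integer column $v$, such that $Q(w)=\xi M_wv$ has the following properties.
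\begin{enumerate}
\item Let $N(m)=\#\set{w\in\cR\cap\Sigma^m:Q(w)=0}$. Then $N(m)=0$ if $m$ is not a tick, and $N(m)=f(\floor{m/c})$ if $m\geq c$ is a tick.
\item The set $\cR\cap\Sigma^m$ has a partition in which each piece is described by a deterministic finite automaton and comes with an integer $q_0$ such that $\abs{Q(w)-q_0}\leq\abs{q_0}/2$ on the piece. The partition can be listed in time $m^{O(1)}$ if $m$ is not a tick, and in time $m^{O(1)}2^{cm}$ if $m$ is a tick.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma_1$ be the set of pairs (state, symbol) of the clock. Let $\cR_1$ consist of the nonempty words over $\Sigma_1$ that obey the rule for changing states and lead from the initial state to the marked state. This is a regular set. It takes no account of whether the symbols read are really at the front of the queue.

Put $\beta=4\ell+1$ and let $w'\in\Sigma_1^m$. Let $y\in[0,1)$ be the number whose base $\beta$ digits are the $m$ symbols read in $w'$. Let $x\in[0,1)$ be the number whose digits are the initial $0$ followed by the words appended in $w'$. Define
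\[ Q_1(w')=\beta^{2m+1}(x-y). \]
This is a coefficient of a product of integer matrices with nonzero determinant. Indeed, if $x$ has $p$ digits so far, appending a word $o$ replaces the vector $(X,P)=(\beta^{2m+1}x,\beta^{2m+1-p})$ by
\[ \bigl(\beta^2X+\beta^2(0.o)_\beta P,\ \beta^{2-\abs o}P\bigr), \]
and the same formula applies to $y$.

Let $w'\in\cR_1$. If $w'$ is the true run of the clock, then $m$ is a tick. The unread symbols are then zeros, so $Q_1(w')=0$. Otherwise $w'$ first departs from the true run at some step $j$, by reading a wrong symbol. At least $j$ symbols were written before this step, since the queue was nonempty. Hence $x$ and $y$ agree in their first $j-1$ digits, and their $j$th digits differ by a nonzero integer $g$ which depends only on the first $j$ letters of $w'$. As $\ell/(\beta-1)=1/4$, we get
\begin{equation}\label{eq:mismatch}
\abs{Q_1(w')-g\beta^{2m+1-j}}\leq\tfrac14\beta^{2m+1-j}.
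\end{equation}

For $w''\in\Sigma_2^m$ let $Q_2(w'')$ be the sum of the squares of the entries of $Y_{w''}-I$. It is a coefficient of a direct sum of copies of $(Y_{w''}\otimes Y_{w''})\oplus Y_{w''}\oplus1$. Choose an integer $E$ with $Q_2(w'')\leq E^m/4$ for all $m\geq1$. Take $\Sigma=\Sigma_1\times\Sigma_2$, let $\cR$ consist of the words $w=(w',w'')$ with $w'\in\cR_1$ and $w''\in\cR_2$, and set
\[ Q(w)=E^mQ_1(w')+Q_2(w''). \]
Add unused letters, with identity matrices, to make $\abs\Sigma$ a power of two.

If $w'$ is not the true run, classify $w$ by the prefix of $w'$ which ends at its first wrong letter. This gives $O(m)$ pieces. By \eqref{eq:mismatch} we can use $q_0=gE^m\beta^{2m+1-j}$ on each of them, and in particular $Q\neq0$ there. The remaining words occur only when $m$ is a tick. There are at most $2^{cm}$ of them, and we make each a separate piece with $q_0=Q(w)$. For these words $Q(w)=Q_2(w'')$, so Lemma \ref{lem:group} gives (1).
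\end{proof}

Although the zeros of $Q$ are hard to count, polynomials in $M_w$ are easy to sum.

\begin{lemma}\label{lem:moments}
Suppose we are given $m$, a deterministic finite automaton, and a polynomial $P$ over $\Q(i)$ in $r^2$ variables. The sum of $P(M_w)$ over the accepted words of length $m$ can be computed in time polynomial in $m$, $\deg P$ and the size of the input.
\end{lemma}

\begin{proof}
For each $j\leq m$, each state and each monomial of degree at most $\deg P$, store the sum of that monomial at $M_w$ over the words $w$ of length $j$ which lead to that state. A monomial in $M_aM_w$ is a homogeneous polynomial of the same degree in $M_w$, so the table for $j+1$ is an explicit linear function of the table for $j$. Since $r$ is fixed, the tables have polynomially many entries, each with $O(m(1+\deg P))$ bits.
\end{proof}

\section{The cocycle and the operators $\cL_F$}\label{sec:operators}

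In this section and the next two we fix the data of Proposition \ref{prop:Q}. Implied constants may depend on these data. Choose $\kappa\geq1$ such that $\norm{M_w}$, $\norm{\xi M_w}$, $\norm{M_wv}$ and $\abs{Q(w)}$ are at most $\kappa^{\abs w}$ for all nonempty $w$. Choose a power of two $B$, and define $K$ and $\eta$, by
\begin{equation}\label{eq:constants}
B\geq16\kappa\abs\Sigma,\qquad K=16\abs\Sigma B,\qquad\eta=1/100.
\end{equation}

We use the digits $-B/2,\ldots,B/2-1$ in base $B$. The numbers $k=\sum_{j=1}^mb_jB^{m-j}$ formed from $m$ such digits are distinct and fill an interval $I_m$ of integers. Its endpoints have opposite signs, and their moduli lie between $\frac7{16}B^m$ and $\frac8{15}B^m$. A \emph{record} of length $m\geq1$ is an element $(w,k)$ of $\Sigma^m\times I_m$. Giving each record of length $m$ the mass
\[ p_m=(2\abs\Sigma B)^{-m} \]
defines a probability measure $\Prob$ on records.

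Let $F$ be any set of records. We define a random matrix $T$, called a \emph{block}, which acts on vectors $(z_0,z_1,z_2,z_3,z')\in\C^4\times\C^r$. Choose independently a record $(w,k)$ and integers $j_1,j_2\geq0$, each equal to $j$ with probability $2^{-j-1}$. Let $a_1,\ldots,a_m$ be the letters of $w$ and $b_1,\ldots,b_m$ the digits of $k$. Put $e=1$ if $(w,k)\in F$ and $e=0$ otherwise. Then $T$ performs the following invertible linear operations in order.
\begin{enumerate}
\item Add $4iz_0$ to $z_1$.
\item Repeat $j_1$ times: divide every coordinate except $z_0$ by $K$.
\item Add $4iz_0$ to $z_2$ and to $z_3$, and add $z_0v$ to $z'$.
\item For $j=1,\ldots,m$, replace $(z_1,z_2,z_3,z')$ by
\[ \bigl(Bz_1+b_jz_0,\ Bz_2,\ (B/K)z_3,\ M_{a_j}z'\bigr). \]
\item Add $\xi z'+ez_3$ to $z_1$.
\item Repeat $j_2$ times: divide every coordinate except $z_1$ by $K$.
\item Replace $(z_0,z_1,z_2,z_3,z')$ by $(z_1+z_2,\eta z_0,\eta z_2,\eta z_3,\eta z')$.
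\end{enumerate}
Step (2) partly forgets the incoming vector, steps (3)--(5) compute $k+Q(w)$, and step (6) magnifies the result. The set $F$ enters only through the small term $ez_3$ in step (5).

Write
\[ s=K^{-j_1},\quad t=K^{-j_2},\quad q=k+Q(w),\quad X=B^{-m}M_w, \]
and let $\Delta$ be the open unit polydisc in the variables $z=(z_1,z_2,z_3,z')$. Following the seven steps, we find that $T(1,z)=h(z)\,(1,\Phi(z))$, where
\begin{align}
h(z)&=q+B^m\bigl[s(4i+z_1+\xi Xz')+t(4i+sz_2)+eK^{-m}(4i+sz_3)\bigr],\label{eq:h}\\
\Phi(z)&=\eta tB^mV(z)/h(z),\label{eq:Phi}\\
V(z)&=\bigl(B^{-m},\ 4i+sz_2,\ K^{-m}(4i+sz_3),\ X(v+sz')\bigr).\label{eq:V}
\end{align}

\begin{lemma}\label{lem:block}
Put $R=B^m(s+t+eK^{-m})$. For $z\in\Delta$ we have
\[ \abs{h(z)-q-4iR}\leq2R,\qquad\norm{V(z)}\leq5,\qquad\norm{\Phi(z)}\leq3\eta. \]
These bounds remain true if in \eqref{eq:h}--\eqref{eq:V} we keep $q$ fixed and replace $X$ by $\lambda X$, where $\lambda\in\C$ and $\abs\lambda\leq(B/\kappa)^m$.
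\end{lemma}

\begin{proof}
The norms of $\lambda X$, $\lambda\xi X$ and $\lambda Xv$ are at most $1$. This gives the first two bounds. Since $q$ is real, $\abs h\geq\im h\geq2R\geq2tB^m$, which gives the third.
\end{proof}

Thus $h$ takes values in the upper half plane, where we use the principal logarithm. Let $\B$ be the Banach space of bounded holomorphic functions on $\Delta$ with the supremum norm, and put $\osc\phi=\sup_{z,\tilde z\in\Delta}\abs{\phi(z)-\phi(\tilde z)}$. Cauchy's estimate gives
\begin{equation}\label{eq:lip}
\abs{\phi(z)-\phi(\tilde z)}\leq2\osc(\phi)\norm{z-\tilde z}\qquad\text{for }\norm z,\norm{\tilde z}\leq1/2.
\end{equation}
Define
\[ \cL_F\phi=\E[\phi\circ\Phi],\qquad\psi_F=\E[\log h]. \]
Clearly $\norm{\cL_F}\leq1$ on $\B$. Lemma \ref{lem:block} gives $\abs{\log h}=O(m+j_1)$, so $\psi_F\in\B$, with a bound independent of $F$. It also gives $\abs{h/(q+4iR)-1}\leq1/2$, so $\osc\psi_F\leq2$.

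\begin{proposition}\label{prop:operator}
There is a probability measure $\nu_F$ on $\set{\norm z\leq3\eta}$ which is invariant under $\cL_F$, and the following are true.
\begin{enumerate}
\item For $\phi\in\B$, both $\osc(\cL_F^n\phi)$ and $\norm{\cL_F^n\phi-\nu_F(\phi)}$ are at most $2^{-n}\osc\phi$.
\item If $T_1,T_2,\ldots$ are independent blocks, then almost surely
\[ \lim_{n\to\infty}\frac1n\log\norm{T_n\cdots T_1}=\Gamma(F),\qquad\text{where }\Gamma(F):=\re\nu_F(\psi_F). \]
\end{enumerate}
\end{proposition}

\begin{proof}
The formula for $\cL_F$ defines a Markov operator on the continuous functions on the compact set $\set{\norm z\leq3\eta}$, so an invariant measure exists. By \eqref{eq:lip}, $\osc(\cL_F\phi)\leq12\eta\osc\phi$. This proves (1).

Write $T_n\cdots T_1(1,z)=h^{(n)}(z)(1,\Phi^{(n)}(z))$. The operator norm of a matrix is attained at a vector whose coordinates all have modulus one. Hence $\norm{T_n\cdots T_1}=\sup_\Delta|h^{(n)}|$. The function $h^{(n)}$ is affine and has no zero in $\Delta$, so this supremum lies between $|h^{(n)}(0)|$ and $2|h^{(n)}(0)|$. Therefore
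\[ \E\log\norm{T_n\cdots T_1}=\sum_{j=0}^{n-1}\re\cL_F^j\psi_F(0)+O(1)=n\Gamma(F)+O(1). \]
Now (2) follows from the Furstenberg--Kesten theorem \cite{FKe}.
\end{proof}

The system we want corresponds to the set
\[ F_*=\set{(w,0):w\in\cR}. \]

\begin{proposition}\label{prop:realize}
There are a pair $A_0,A_1$ of integer matrices with nonzero determinant, a rational number $\tau>0$ and a positive integer $L$ such that
\[ \gamma_1(A_0,A_1)=\Gamma(F_*)/\tau+\log L. \]
\end{proposition}

\begin{proof}
A block for $F_*$ can be generated with finite memory from fair coin tosses. In steps (2), (4) and (6), a toss decides whether to go on. A letter and a digit are chosen by $\log_2(\abs\Sigma B)$ tosses. To determine $e$ it is enough to remember the state of an automaton for $\cR$ and whether a nonzero digit has appeared. After step (7) we return to the initial memory state.

The reachable memory states form a graph as in Lemma \ref{lem:pair}. Each edge is labeled by the operation performed, or by the identity if there is none, and a forced move is represented by two parallel edges. The products of the labels between successive returns to the initial vertex are independent blocks. The mean return time $\tau$ is rational. By Proposition \ref{prop:operator} and the law of large numbers, the exponent of the walk is $\Gamma(F_*)/\tau$. Apply Lemma \ref{lem:pair}.
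\end{proof}

\section{The perturbation formula}\label{sec:perturb}

We now study how $\Gamma(F)$ changes when $F$ is enlarged. All constants in this section are independent of $F$. Set
\[ H_F=\sum_{n\geq0}\bigl(\cL_F^n\psi_F-\nu_F(\psi_F)\bigr). \]
By Proposition \ref{prop:operator}, $H_F\in\B$, $\osc H_F\leq4$ and
\begin{equation}\label{eq:poisson}
\psi_F+\cL_FH_F-H_F=\nu_F(\psi_F).
\end{equation}
For a record $(w,k)$ and given $j_1,j_2$, let $h_e$ and $\Phi_e$ denote the functions \eqref{eq:h} and \eqref{eq:Phi} for $e=0,1$. Define
\[ \Theta=\log h_1-\log h_0+H_F\circ\Phi_1-H_F\circ\Phi_0, \]
and let $G_{w,k}\in\B$ be the expectation of $\Theta$ over $j_1$ and $j_2$. The next lemma is the usual comparison of two Markov chains through the Poisson equation.

\begin{lemma}\label{lem:perturb}
If $F\subseteq F'$ then
\begin{equation}\label{eq:perturb}
\Gamma(F')-\Gamma(F)=\sum_{(w,k)\in F'\setminus F}p_{\abs w}\re\nu_{F'}(G_{w,k}).
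\end{equation}
Moreover $\abs{\nu_{F'}(\phi)-\nu_F(\phi)}\leq2\,\Prob(F'\setminus F)\osc\phi$ for all $\phi\in\B$.
\end{lemma}

\begin{proof}
By invariance, $\nu_{F'}(\psi_{F'})=\nu_{F'}(\psi_{F'}+\cL_{F'}H_F-H_F)$. Subtracting the integral of \eqref{eq:poisson} against $\nu_{F'}$ and taking real parts gives \eqref{eq:perturb}.

Next put $\tilde\phi=\sum_{n\geq0}(\cL_F^n\phi-\nu_F(\phi))$, so that $\osc\tilde\phi\leq2\osc\phi$. Then
\[ \nu_{F'}(\phi)-\nu_F(\phi)=\nu_{F'}(\tilde\phi-\cL_F\tilde\phi)=\nu_{F'}(\cL_{F'}\tilde\phi-\cL_F\tilde\phi), \]
and the last integrand is bounded by $\Prob(F'\setminus F)\osc\tilde\phi$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $(w,k)$ have length $m$, and let $q=k+Q(w)$.
\begin{enumerate}
\item If $q\neq0$ then $\norm{G_{w,k}}\leq15(B/K)^m$.
\item There is a function $G_m\in\B$, depending only on $m$ and $F$, with $\norm{G_m}=O(4^{-m})$ and $\re G_m\geq4^{-m}/20$ on $\Delta$, such that if $q=0$ then
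\[ \norm{G_{w,k}-G_m}=O\bigl(4^{-m}(\kappa/B)^m\bigr). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=h_1-h_0=(B/K)^m(4i+sz_3)$. Both $\sigma$ and $h_0-q$ lie in the convex cone
\[ S=\set{\zeta:\abs{\arg\zeta-\pi/2}\leq\pi/6}. \]
By \eqref{eq:Phi} we have $\Phi_1-\Phi_0=-\Phi_0\sigma/h_1$. Hence \eqref{eq:lip} gives
\begin{equation}\label{eq:Hdiff}
\abs{H_F\circ\Phi_1-H_F\circ\Phi_0}\leq24\eta\abs{\sigma/h_1}\leq\tfrac14\abs{\sigma/h_1}.
\end{equation}

(1) The segment from $h_0$ to $h_1$ lies in $q+S$. Since $q$ is a nonzero integer, this set is at distance at least $1/2$ from the origin. Thus $\abs\Theta\leq2\abs\sigma+\abs\sigma/2\leq15(B/K)^m$.

(2) Let $q=0$. Put $u=\sigma/h_0$ and $\Lambda=\log(1+\abs u/2)$. Then $\abs{\arg u}\leq\pi/3$, so $\abs{1+yu}\geq1+y\abs u/2$ for $y\geq0$. It follows that $\log h_1-\log h_0=\log(1+u)$ satisfies
\[ \re\log(1+u)\geq\Lambda,\qquad\abs{\log(1+u)}\leq\int_0^1\frac{\abs u\,dy}{1+y\abs u/2}=2\Lambda. \]
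The right side of \eqref{eq:Hdiff} is at most $\frac14\abs u/(1+\abs u/2)\leq\Lambda/2$. Therefore
\[ \Lambda/2\leq\re\Theta\leq\abs\Theta\leq3\Lambda. \]
Let $j=\min(j_1,j_2)$, so that the event $j\geq l$ has probability $4^{-l}$. The number $\abs{h_0}$ is between $2$ and $6$ times $B^m(s+t)$, and $\abs\sigma$ is between $3$ and $5$ times $(B/K)^m$. Hence $K^{j-m}/4\leq\abs u\leq3K^{j-m}$. Taking expectations, we obtain
\begin{align*}
\re G_{w,k}&\geq\tfrac12\,4^{-m}\log(9/8)\geq4^{-m}/20,\\
\abs{G_{w,k}}&\leq3\cdot4^{-m}\sum_{l\in\Z}4^{-l}\log(1+2K^l)=O(4^{-m}).
\end{align*}
The series converges because $K>4$.

By Lemma \ref{lem:block}, the same two estimates hold when $X$ is replaced by $\lambda X$ with $\abs\lambda\leq(B/\kappa)^m$. The resulting function is holomorphic in $\lambda$. Let $G_m$ be its value at $\lambda=0$. This does not depend on the record, because records of length $m$ enter \eqref{eq:h}--\eqref{eq:V} only through $q$ and $X$. The Schwarz lemma bounds the difference between the values at $\lambda=1$ and $\lambda=0$ as claimed.
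\end{proof}

Every zero of length $m$ thus has nearly the same effect on the exponent. We measure this effect by planting one artificial zero. Let $F_m$ be the set of records in $F_*$ of length less than $m$. Take any word $w_0$ of length $m$ and put
\[ F_m'=F_m\cup\set{(w_0,-Q(w_0))}. \]
The added element is a record because $\abs{Q(w_0)}\leq B^m/16$.

\begin{theorem}\label{thm:ratio}
For every large tick $m$ we have $\Gamma(F_m')-\Gamma(F_m)\geq(8\abs\Sigma B)^{-m}/40$ and
\[ \frac{\Gamma(F_*)-\Gamma(F_m)}{\Gamma(F_m')-\Gamma(F_m)}=N(m)+O(4^{-m}). \]
\end{theorem}

\begin{proof}
We use the two preceding lemmas with $F=F_m$ and with $F'=F_*$ or $F'=F_m'$. In both cases $\Prob(F'\setminus F)\leq\sum_{j\geq m}(2B)^{-j}\leq B^{-m}$. Put
\[ W_m=p_m\re\nu_{F_m}(G_m)\geq(8\abs\Sigma B)^{-m}/20. \]
Each record in $F'\setminus F$ of length $m$ with $q=0$ contributes $W_m(1+O((\kappa/B)^m))$ to \eqref{eq:perturb}. In particular
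\begin{equation}\label{eq:unit}
\Gamma(F_m')-\Gamma(F_m)=W_m\bigl(1+O((\kappa/B)^m)\bigr),
\end{equation}
which proves the first claim.

The set $F_*\setminus F_m$ contains $N(m)\leq\abs\Sigma^m$ such records. Its records with $q\neq0$ contribute in total at most
\[ \sum_{j\geq m}\abs\Sigma^jp_j\cdot15(B/K)^j=O\bigl((2K)^{-m}\bigr). \]
The remaining records have $q=0$ and length $j>m$. Such a $j$ is a tick, so $j\geq2m$. These records contribute
\[ O\Bigl(\sum_{j\geq2m}\abs\Sigma^jp_j4^{-j}\Bigr)=O\bigl((8B)^{-2m}\bigr). \]
Dividing by $W_m$ gives
\[ \frac{\Gamma(F_*)-\Gamma(F_m)}{W_m}=N(m)+O\left(\Bigl(\frac{\kappa\abs\Sigma}B\Bigr)^m+\Bigl(\frac{4\abs\Sigma B}K\Bigr)^m+\Bigl(\frac{\abs\Sigma}{8B}\Bigr)^m\right). \]
By \eqref{eq:constants} the error is $O(4^{-m})$. Replacing $W_m$ by \eqref{eq:unit} changes the quotient by $O((\kappa\abs\Sigma/B)^m)$, which is also $O(4^{-m})$.
\end{proof}

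\section{Approximation by polynomials}\label{sec:approx}

To use Theorem \ref{thm:ratio} we must compute $\Gamma(F_m)$ and $\Gamma(F_m')$ without knowing $N(m)$. Throughout this section $m$ is a large tick and $F$ is one of $F_m$ and $F_m'$.

\begin{lemma}\label{lem:entries}
Let $n\geq m$ and let $\alpha$ be a multi-index with $\abs\alpha\leq n$. In time $n^{O(1)}2^{cm^-}$ one can compute polynomials of degree $O(n)$ over $\Q(i)$ which are within $2^{-n}$ of $\psi_F$ and of $\cL_F(z^\alpha)$ in the norm of $\B$.
\end{lemma}

\begin{proof}
We must average $\log h$ and $\Phi^\alpha$ over blocks. We have $\abs{\Phi^\alpha}\leq1$ and $\abs{\log h}=O(\abs w+j_1)$. Blocks for which one of $\abs w,j_1,j_2$ exceeds a suitable multiple of $n$ may therefore be discarded, at a cost of $2^{-n-1}$. So fix $l=\abs w$, $j_1$ and $j_2$, all of size $O(n)$. We write the sum over records of length $l$ as
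\begin{equation}\label{eq:three}
\sum_{\text{all records},\ e=0}\ +\ \sum_{\text{records in }F,\ e=1}\ -\ \sum_{\text{records in }F,\ e=0}.
\end{equation}
In each of the three sums the number $R$ of Lemma \ref{lem:block} is constant.

Call a set of records a \emph{cell} if it comes with an integer $q_0$ such that $\abs{q-q_0}\leq\abs{q_0}/2$ on it. On a cell put $\zeta=q_0+4iR$ and $x=h/\zeta-1$. By Lemma \ref{lem:block},
\[ \abs x\leq\frac{\abs{q_0}+4R}{2\abs\zeta}\leq\frac1{\sqrt2}\qquad\text{for all }z\in\Delta. \]
Moreover
\[ \log h=\log\zeta+\log(1+x),\qquad\Phi^\alpha=(\eta tB^lV/\zeta)^\alpha(1+x)^{-\abs\alpha}, \]
and $\norm{\eta tB^lV/\zeta}\leq1$. The functions $\log(1+x)$ and $(1+x)^{-\abs\alpha}$ are bounded by $10^n$ on $\abs x\leq9/10$. Their Taylor polynomials of a suitable degree $O(n)$ are thus accurate to $2^{-n-5}$ on $\abs x\leq1/\sqrt2$. We compute $\log\zeta$ to the same accuracy. On each cell we have now replaced the summand by an explicit polynomial of degree $O(n)$ in $z$, $q$ and the entries of $M_w$. The number of variables is fixed, so this polynomial is found in time $n^{O(1)}$. It remains to divide each sum in \eqref{eq:three} into cells over which such polynomials can be summed.

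In the first sum $w$ runs over $\Sigma^l$, and for each $w$ the integer $q$ runs over $I_l+Q(w)$. As $\abs{Q(w)}\leq B^l/16$, the endpoints of this interval have opposite signs and moduli between $B^l/4$ and $3B^l/4$. We use the following $O(l)$ cells:
\begin{itemize}
\item $q=0$, with $q_0=0$;
\item $2^j\leq\pm q<2^{j+1}$, where $j\geq0$ and $2^{j+1}\leq B^l/4$, with $q_0=\pm2^{j+1}$;
\item $\pm q\geq B^l/4$, with $q_0=\pm B^l/2$.
\end{itemize}
In each cell $w$ is unrestricted, and $q$ runs over an interval whose endpoints are either constant or equal to a constant plus $Q(w)$. By the formula for sums of powers of consecutive integers, summing over $q$ leaves a polynomial in $z$ and $M_w$. Lemma \ref{lem:moments}, applied to each coefficient, performs the sum over $w$.

In the other two sums there is nothing to do if $l>m$, and there is at most one record if $l=m$. If $l<m$, the records are $(w,0)$ with $w\in\cR\cap\Sigma^l$, so $q=Q(w)$. Proposition \ref{prop:Q}(2) supplies the cells, and Lemma \ref{lem:moments} sums over each of them. Every tick $l<m$ satisfies $l\leq m^-$, so the total time is $n^{O(1)}2^{cm^-}$. Rounding the contribution of each cell to $O(n)$ binary places before adding keeps the numbers short.
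\end{proof}

\begin{proposition}\label{prop:background}
For $n\geq m$, one can compute $n$ digits of $\Gamma(F_m)$ and $\Gamma(F_m')$ in time $n^{O(1)}2^{cm^-}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:entries} with $3n$ in place of $n$, and let $P_0$ be the approximation of $\psi_F$. Given a polynomial $P_j$, delete its terms of degree greater than $2n$ and round its coefficients to $3n$ binary places. Then replace each monomial $z^\alpha$ by the approximation of $\cL_F(z^\alpha)$, and call the result $P_{j+1}$.

By Cauchy's estimates, each coefficient and each homogeneous part of $P_j$ is bounded by $\norm{P_j}$. The deletion therefore changes $P_j$ by at most $2^{-2n}\norm{P_j}$ on $\set{\norm z\leq1/2}$, and $\cL_F$ uses only values on this set. There are $n^{O(1)}$ monomials. Hence
\[ \norm{P_{j+1}-\cL_FP_j}=O\bigl(2^{-2n}(1+\norm{P_j})\bigr). \]
Since $\norm{\cL_F}\leq1$, induction gives $\norm{P_j-\cL_F^j\psi_F}=O(n2^{-2n})$ for $j\leq2n$. By Proposition \ref{prop:operator}, $\re P_{2n}(0)=\Gamma(F)+O(n2^{-2n})$.
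\end{proof}

\section{The complexity of the Lyapunov exponent}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:encode}]
Take $c$ from Lemma \ref{lem:group}; it does not depend on the clock. Take $A_0,A_1$ from Proposition \ref{prop:realize}. For a large tick $m$, the quotient in Theorem \ref{thm:ratio} is within $1/4$ of the integer $N(m)=f(\floor{m/c})$. Its denominator is at least $2^{-O(m)}$ and $N(m)\leq\abs\Sigma^m$. So $O(m)$ digits of $\Gamma(F_*)$, $\Gamma(F_m)$ and $\Gamma(F_m')$ determine the quotient to within $1/8$. The first of these is obtained from $O(m)$ digits of $\gamma_1(A_0,A_1)$, and the other two from Proposition \ref{prop:background}. Rounding gives $N(m)$.
\end{proof}

The converse direction is a consequence of the classical theory. Its proof is in the appendix.

\begin{proposition}\label{prop:upper}
Let $\gamma_1$ be the exponent of an IID product of finitely many invertible rational matrices with rational probabilities.
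\begin{enumerate}
\item A positive integer multiple of $\gamma_1$ is the exponent, for the same probabilities, of a strongly irreducible and contracting family of invertible matrices with real algebraic entries.
\item There is $g\in\SP_1$ such that $n$ digits of $\gamma_1$ can be computed from $g(n)$ in polynomial time. Also, $\gamma_1$ is computable in time $2^{O(n)}$.
\end{enumerate}
\end{proposition}

Since we can read a counting function only at the ticks, we pack many values into one.

\begin{lemma}\label{lem:pack}
For every $g\in\SP_1$ there are a linear time counting function $f$ and an integer $a\geq1$ such that $g(l)$ can be computed from $f(n)$ in time $n^{O(1)}$ whenever $n\geq(l+1)^a$.
\end{lemma}

\begin{proof}
Choose an integer $b$ with $g(l)<2^{(l+1)^b}$ for all $l\geq1$. With $L=\floor{n^{1/a}}$ put
\[ f(n)=\sum_{1\leq l<L}2^{lL^b}g(l). \]
The values $g(l)$ are the digits of $f(n)$ in base $2^{L^b}$. A machine for $f$ converts $n$ to binary, finds $L$, guesses $l<L$ and $lL^b$ further bits, and runs the machine for $g$ on $1^l$. If $a$ is large, this takes time $O(n)$.
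\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $\mathcal H$ be a language which is $\NEXP$-complete under polynomial time many-one reductions and is accepted in nondeterministic time $2^{O(\abs y)}$ on input $y$. One is obtained by padding any complete language. If $l$ has binary expansion $1y$, let $g(l)$ be the number of accepting runs on $y$. Then $g\in\SP_1$. Take $f$ and $a$ from Lemma \ref{lem:pack}, and apply Theorem \ref{thm:encode} with the clock of Lemma \ref{lem:clocks}(1). For this clock $2^{cm^-}\leq m^c$.

Suppose that $\gamma_1(A_0,A_1)$ is computable in polynomial time. Then for every large tick $m$ we can find $f(\floor{m/c})$ in time $m^{O(1)}$. From it we can decide $\mathcal H$ on any string of length at most $(\log_2m)/(2a)$. Now take a language in $\NEXP$. Its reduction to $\mathcal H$ sends strings of length $n\geq2$ to strings of length at most $n^b$, for some $b$. On an input of length $n$, run the clock to search for a tick with
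\[ 2an^b\leq\log_2m<2a(n+1)^b. \]
If there is one, use it to decide the input, and otherwise reject. This takes exponential time. Every large tick lies in one of these ranges, so the algorithm is correct on all inputs of infinitely many lengths.

(2) Proposition \ref{prop:upper} shows that (b) implies (a). Assume (a). Let $g\in\SP_1$ and $\delta>0$, and take $f$ and $a$ from Lemma \ref{lem:pack}. Choose $D\geq3$ with $7(a+1)/D<\delta$. Apply Theorem \ref{thm:encode} to the two clocks of Lemma \ref{lem:clocks}(2) with $\varrho=0,1$. For each large $p$, one of these clocks has a tick $m_p$ with
\[ D^p\leq\log_2m_p\leq7D^p,\qquad m_p^-=m_{p-2}. \]
Given a large $l$, take the least $p$ with $D^p\geq(a+1)\log_2l$. Then
\[ l^{a+1}\leq m_p\leq l^{7D(a+1)},\qquad m_p^-\leq l^{7(a+1)/D}. \]
By (a), used with an exponent smaller than $\delta/(7D(a+1))$, we can compute $O(m_p)$ digits of the relevant Lyapunov exponent in time $O(2^{l^\delta})$. Theorem \ref{thm:encode} then gives $f(\floor{m_p/c})$, and hence $g(l)$, within the same time bound.

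(3) Suppose that the exponent of every pair admits fast approximation. Let $\tilde f(n)$ be the value of $f$ at the largest power of two not exceeding $n$. This is a linear time counting function; let $c$ be its constant in Theorem \ref{thm:encode}. Choose $D\geq3$ with $2^{1-D}c^2<\delta$. Apply Theorem \ref{thm:encode} to $\tilde f$ and the $D$ clocks of Lemma \ref{lem:clocks}(3) with $0\leq\varrho<D$.

Let $n$ be a large power of two and write $cn=2^p$. Then $m=2^p+p-1$ is a tick of one of these clocks. We have $n\leq\floor{m/c}<2n$, so $\tilde f(\floor{m/c})=f(n)$. We also have $cm^-\leq2^{1-D}c^2n$. By fast approximation, the required $O(n)$ digits of any one of the $D$ exponents can be computed in time $O(2^{\delta n})$. Hence $f(n)$ can be computed in time $O(2^{\delta n})$, contrary to the hypothesis.
\end{proof}

\section{An Example}\label{sec:example}

When the matrices are part of the input, hardness can be seen in a small example. Take a graph with vertices $1,\ldots,2k$ and a nonempty set $E$ of edges. Computing its number $N$ of perfect matchings is $\SP$-hard \cite{Valiant1}. Put $b=k+1$ and
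\[ a_e=b^{2k+1}+b^j+b^l\quad\text{for }e=\set{j,l}\in E,\qquad a=kb^{2k+1}+\sum_{j=1}^{2k}b^j. \]
Since $a<(k+1)b^{2k+1}$, a sum of numbers $a_e$ which equals $a$ has at most $k$ terms. There are then no carries in base $b$. So a sum equals $a$ exactly when its terms list the edges of a perfect matching.

For rational $0<\theta\leq1/4$ and $y\in\set{\theta,2\theta}$, consider the matrices
\begin{equation}\label{eq:example}
J=\pmat{\theta^{-2}(y-a)&-1\\1&0},\qquad T_e=\pmat{1&\theta^{-2}a_e\\0&1}\quad(e\in E).
\end{equation}
Choose $J$ with probability $1/2$ and each $T_e$ with probability $1/(2\abs E)$, and let $\gamma(y)$ be the exponent of the IID product.

\begin{proposition}\label{prop:example}
We have
\[ \gamma(2\theta)-\gamma(\theta)=\frac{k!\,N\log2}{4(2\abs E)^k}+O(\theta), \]
with an absolute implied constant. In particular, computing $n$ digits of the exponent of a given IID product in $SL_2(\Q)$ is $\SP$-hard.
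\end{proposition}

\begin{proof}
Group each $J$ with the matrices $T_e$ applied after it and before the next $J$. The groups are independent and have mean length $2$. The product of a group is
\[ \pmat{u&-1\\1&0},\qquad u=\theta^{-2}(Z+y), \]
where $Z$ is the sum of the corresponding $a_e$ minus $a$. As $Z$ is an integer, $\abs u\geq1/\theta\geq4$. This matrix has norm $\abs u+1$. It preserves the cone $\abs{x_2}\leq\abs{x_1}$ and expands its vectors by a factor of at least $\abs u-1$. Hence $2\gamma(y)=\E\log\abs u+O(\theta)$.

The difference $\log\abs{Z+2\theta}-\log\abs{Z+\theta}$ is $\log2$ when $Z=0$ and $O(\theta)$ otherwise. The event $Z=0$ has probability $\frac12k!\,N(2\abs E)^{-k}$. This proves the formula. To recover $N$, take $\theta$ to be a small constant times $(2\abs E)^{-k}$. The input and the required number of digits then have polynomial size.
\end{proof}

We now move this example into an arbitrary neighborhood of a set which is not dominated. The first step is a perturbation along periodic words of a kind familiar from the theory of dominated splittings.

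\begin{lemma}\label{lem:plane}
Let $\mathsf A$ be finite and not dominated, and let $U\supset\mathsf A$ be open. Some product of elements of $U$ has the form $g=P\diag(\rho I_2,g')P^{-1}$, where $P,\rho,g'$ are rational and $\rho>0$ exceeds the spectral radius of $g'$. The block $g'$ is absent when $d=2$.
\end{lemma}

\begin{proof}
The semigroup $\mathcal S$ generated by $U$ is open. By Theorem \ref{thm:KP}, for any $\theta>0$ there is a product $A_n\cdots A_1$ of elements of $\mathsf A$ with $\abs{\lambda_1}<e^{\theta n}\abs{\lambda_2}$. Suppose that $\abs{\lambda_1}>\abs{\lambda_2}$. Then $\lambda_1$ is real. Let $v_0$ be an eigenvector for it, and let $\pi_j$ be the orthogonal projection onto the line through $A_j\cdots A_1v_0$. For $0\leq y\leq\theta$ replace $A_j$ by
\[ A_j\bigl(I-(1-e^{-y})\pi_{j-1}\bigr). \]
These matrices are in $U$ if $\theta$ was chosen small enough in terms of $\mathsf A$ and $U$. The eigenvalue $\lambda_1$ is multiplied by $e^{-ny}$, and the map induced on $\R^d/\R v_0$ is unchanged. For a suitable $y$ we therefore have $\abs{\lambda_1}=\abs{\lambda_2}$. So in all cases $\mathcal S$ contains a matrix with two eigenvalues of maximal modulus.

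Put this matrix in real block triangular form, with a leading $2\times2$ block that carries two such eigenvalues. Multiply that block by a number slightly larger than one, so that the other eigenvalues are strictly smaller in modulus. If the eigenvalues of the block are real and opposite, its square is a positive scalar. Otherwise a small perturbation makes them nonreal with arguments in $\pi\Q$, and again a power of the block is a positive scalar. The corresponding power of the whole matrix lies in $\mathcal S$ and has the required form with real $P,\rho,g'$. Since $\mathcal S$ is open, we may take them to be rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The dominated case is treated in the appendix. Suppose that $\mathsf A$ is not dominated. We may assume that $U$ is open. Write the matrix of Lemma \ref{lem:plane} as $g=A_n\cdots A_1$ with $A_j\in U$. By approximating $A_1,\ldots,A_{n-1}$ and solving for $A_n$, we may take all factors to be rational. Let $\mathcal V$ be a neighborhood of the identity in $SL_2(\R)$ such that $P\diag(Y,I)P^{-1}A_n\in U$ for all $Y\in\mathcal V$. For rational $Y\in\mathcal V$, the matrix $P\diag(\rho Y,g')P^{-1}$ is then a product of $n$ rational elements of $U$.

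Fix a rational $\beta>1$ such that $Y_0=\diag(\beta,\beta^{-1})$ and its inverse lie in $\mathcal V$. The identity
\[ \pmat{1&x\\0&1}=Y_0^j\pmat{1&\beta^{-2j}x\\0&1}Y_0^{-j} \]
writes a rational unipotent upper triangular matrix as a product of $O(\log(2+\abs x))$ rational elements of $\mathcal V$. Lower triangular matrices are treated in the same way. Each matrix in \eqref{eq:example} is a product of at most four triangular unipotent matrices. Padding with identities, we can therefore write all of them, in polynomial time, as products of the same number $L$ of rational elements of $\mathcal V$.

For each matrix $Y$ in \eqref{eq:example} this gives a word of $nL$ rational elements of $U$ whose product is $P\diag(\rho^LY,g'^L)P^{-1}$. Consider the Markov chain which selects one of these words with the probability of $Y$, runs through it, and starts again. It is irreducible and has polynomial size. Since $\gamma(y)\geq0$ and $\rho$ exceeds the spectral radius of $g'$, its exponent is
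\[ \frac{L\log\rho+\gamma(y)}{nL}. \]
By Proposition \ref{prop:example}, two calls to $\Lyap(U)$ determine $N$.
\end{proof}

\section{Appendix}\label{sec:appendix}

Here we give the proofs which were postponed above.

\begin{proof}[Proof of Lemma \ref{lem:clocks}]
For (1) let $t(1)=2$ and $t(j+1)=2^{t(j)^7}$. For (2) let $t(j)=2^{D^{2j+\varrho}}$. In either case a multitape Turing machine can write $t(j)$ in unary, starting from $j$ in unary, in time $O(t(j))$ by repeated doubling. So a one-tape machine does this in a time between $t(j)$ and $O(t(j)^2)$. A machine with a queue simulates one step of a one-tape machine by passing the contents of the tape, with an end marker, once through the queue. The overhead is quadratic.

Starting from the queue $0^j$, let the clock keep a copy of $j$, carry out this simulation, erase everything else so as to leave $0^{j+1}$, and enter its marked state. For large $j$ its $j$th tick lies between $t(j)$ and $t(j)^7$. This proves (1) and (2).

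For (3) the clock works in rounds. In a round it replaces the first $0$ that it reads by $1$, each later $0$ by $00$, and finally the $1$ by $00$. This turns $0^k$ into $0^{2k}$ in $k+1$ steps. The $p$th round thus ends at time $2^p+p-1$. The clock counts rounds modulo $D$ in its state. In all three cases $m\geq2m^-$ for large ticks.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:group}]
Replace each tape by two stacks with bottom markers. We obtain a nondeterministic machine with finitely many stacks, initially empty. It pushes an input $1^n$ with $n\geq1$ of its own choice and simulates the machine for $f$. On acceptance it empties its stacks and enters a final state. Each instruction changes the state and performs $\mathrm{push}(a)$ or $\mathrm{pop}(a)$ on one stack, where $\mathrm{pop}(a)$ is legal only when $a$ is on top. For each $n$, exactly $f(n)$ legal runs reach the final state, and each of them has $O(n)$ instructions.

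We check legality in a free group, using the padding construction of \cite{Kambites}. Consider one stack, and the free group on the stack symbols and one more symbol $\#$. Start with $\#$. For $\mathrm{push}(a)$ multiply on the right by $a\#$. For $\mathrm{pop}(a)$ multiply by $\#^{-j}a^{-1}\#$, with any $j\geq0$. At the end multiply by $\#^{-j}$, with any $j\geq0$. We claim that some choice of the exponents makes the product trivial if and only if the operations are legal and leave the stack empty, and that this choice is unique.

Call a pop \emph{correct} if it is legal and $j$ is the number of symbols $\#$ at the end of the current reduced word. As long as all pops are correct, the reduced word is positive and begins and ends with $\#$. Deleting each $\#$ from it gives the contents of the stack. At the first incorrect pop the letter $a^{-1}$ does not cancel. The reduced word then has the form $Wb^{-1}P$, where $b$ is a stack symbol and $P$ is a positive word which begins and ends with $\#$. This form persists. A push extends $P$, and a pop either cancels a stack symbol inside $P$ or leaves a new uncancelled inverse followed by $\#$. The final factor cannot cancel $b^{-1}$. This proves the claim. For a trivial product the exponents add up to the number of symbols $\#$ introduced, which is $O(n)$.

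Let $\Sigma_2$ consist of a start letter, the instructions, one letter for $\#^{-1}$ on each stack, and two padding letters $\circ$ and $\flat$. A word of $\cR_2$ consists of the following parts, in order:
\begin{itemize}
\item the start letter, which supplies the initial $\#$ on each stack;
\item a sequence of instructions leading from the initial state to the final state, in which each pop is preceded by any number of letters $\#^{-1}$ for its stack;
\item the final letters $\#^{-1}$, one stack after another;
\item any number of letters $\circ$, and then fewer than $c$ letters $\flat$.
\end{itemize}
Map these letters into the product of the free groups as above. Use a further factor $\Z$, in which $\flat$ has value $0$, the instructions which push the input symbols have value $1-c$, and all other letters have value $1$.

A word of length $m$ is trivial in $\Z$ exactly when $m-cn$ is its number of letters $\flat$. This forces $n=\floor{m/c}$. Take the power of two $c$ so large that $\abs{\Sigma_2}\leq2^c$ and that, for all $n\geq1$, every unpadded encoding of an accepting run has length at most $cn$. Each such run with $n=\floor{m/c}$ then has exactly one padding to a trivial word of length $m$. Finally, a finite product of finitely generated free groups embeds in some $SL_l(\Z)$. Transposing the matrices gives our order of multiplication.
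\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Regard the complex matrices as real matrices of twice the size, and multiply them by a common denominator $L$. This adds $\log L$ to the exponent. Scale the stationary vector of the walk to a vector $\pi$ of positive integers. For each vertex $y$, the sum of $\pi(x)$ over the edges $x\to y$ is $2\pi(y)$.

Make $\pi(x)$ copies of each vertex $x$, and give each copy its own copy of the two outgoing edges with their labels. There are then $2\pi(y)$ edges directed toward $y$, and we attach two of them to each copy of $y$. Every vertex of the new graph has two incoming and two outgoing edges. By K\H{o}nig's theorem its edges split into the graphs of two permutations. Let $A_0$ and $A_1$ be the block permutation matrices of these permutations, with the labels as blocks.

From any starting vertex, a sequence of fair coin tosses selects a path which projects to the simple random walk on the original graph. The corresponding product of $A_0$ and $A_1$ is a block permutation matrix. Its blocks are the products of the labels along these finitely many paths. Each of them almost surely grows at the rate $\gamma+\log L$, and therefore so does the whole matrix.
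\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We use three classical facts about finitely supported IID products $S_p=A_{x_p}\cdots A_{x_1}$ of invertible real matrices. Recall that \emph{contracting} means that some sequence of normalized products converges to a matrix of rank one.
\begin{itemize}
\item The Lyapunov spectrum of a block triangular family is the union, with multiplicities, of the spectra of its diagonal blocks. This is \cite[Lemma 3.6]{FKi} applied to exterior powers.
\item An irreducible family with a simple top exponent is strongly irreducible and contracting (Guivarc'h and Raugi; see \cite[Theorem III.6.1]{BL}).
\item For a strongly irreducible contracting family and a Lipschitz function $\phi$ on projective space, $\E\phi(S_px)$ converges exponentially fast to the integral of $\phi$ against the unique stationary measure (Le Page; see \cite[Chapter V]{BL}). For $\phi(x)=\E\log(\norm{S_1x}/\norm x)$ this integral is the top exponent.
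\end{itemize}

(1) Let $k$ be the multiplicity of $\gamma_1$. The $k$th exterior power has the simple top exponent $k\gamma_1$. Take a composition series for it over $\R$. The existence of an invariant flag with given dimensions is a first order statement with rational parameters. By the Tarski--Seidenberg principle there is such a flag over the real algebraic numbers. It is again a composition series over $\R$, because it has the same length. One of its factors has the simple top exponent $k\gamma_1$, and the second fact applies to this factor.

(2) In this factor fix a nonzero rational vector $x$. By the third fact,
\[ k\gamma_1=\E\log\frac{\norm{S_{p+1}x}}{\norm{S_px}}+O(e^{-\theta p}) \]
for some $\theta>0$. So $n$ digits require an average over the words of some length $O(n)$. The logarithms are uniformly bounded, and we add a constant to make them positive. Each weighted term can be computed in polynomial time to accuracy $2^{-Cn}$, for any fixed integer $C$. We thus approximate it by a nonnegative integer multiple of $2^{-Cn}$, with $C$ large. Let $g(n)$ be the sum of these integers. It counts the accepting runs of a machine which guesses a word and a nonnegative integer smaller than the one attached to that word. Hence $g\in\SP_1$. Direct summation takes time $2^{O(n)}$.
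\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy} in the dominated case]
Let $U$ be a compact dominated neighborhood of $\mathsf A$. Apply Theorem \ref{thm:morris} to $U$, and use rational affine coordinates on the hyperplane. Cover $\Omega_0$ by finitely many polydiscs $\frac14\Delta_j$, where $\Delta_j$ has rational center and radius, $2\Delta_j\subset\Omega$, and multiples are taken about the center. Fix a rational point $z_*\in\Omega$. There is an $L$ such that, for every product $A$ of $L$ elements of $U$, the condition $\ol Az_*\in\frac14\Delta_j$ implies $\ol A\Omega\subset\frac12\Delta_j$. These choices depend only on $U$.

Group the steps of the given stationary chain into consecutive words $x$ of length $L$. These form a stationary Markov chain of polynomial size, with computable rational weights $\pi(x)$ and transition probabilities $P(x,y)$. Let $A_x$ be the product along $x$. Among the $\Delta_j$ choose $\Delta_x$ with $\ol{A_x}z_*\in\frac14\Delta_x$. Define holomorphic functions on $\Delta_x$ by
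\[ \phi_0^x(z)=\sum_yP(x,y)\log\inn{A_yz,u},\qquad\phi_{p+1}^x=\sum_yP(x,y)\,\phi_p^y\circ\ol{A_y}. \]
We take the branches whose imaginary parts at the center lie in $(-\pi,\pi]$, so these functions are uniformly bounded. Put
\[ \omega_p=\re\sum_x\pi(x)\phi_p^x(\ol{A_x}z_*)=\E\log\abs{\inn{A_{x_{p+2}}\ol{A_{x_{p+1}}}\cdots\ol{A_{x_1}}z_*,u}}. \]
Stationarity and the diameter bound in Theorem \ref{thm:morris} give $\omega_{p+1}-\omega_p=O(e^{-\theta p})$. The comparison of $\abs{\inn{Az,u}}$ with $\norm A$ shows that the Ces\`aro averages of $\omega_p$ converge to $L\gamma_1$. Hence $\omega_p=L\gamma_1+O(e^{-\theta p})$, with constants depending only on $U$.

It is therefore enough to run the recursion for $O(n)$ steps. At each step replace the function attached to $x$ by its Taylor polynomial of degree $O(n)$ at the center of $\Delta_x$, with rounded coefficients. Only its values on $\frac12\Delta_x$ are used afterwards. Thus each replacement introduces an error $O(2^{-2n})$, and these errors at worst add. Since $d$ is fixed, the Taylor polynomials are computed in polynomial time.
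\end{proof}

\end{document}
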